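# Universal Profile of a Polymer Brush Grown by Diffusion-Limited *In-Situ* Polymerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusion-limited growth of a polymer brush from a flat surface. A density $\phi\propto z^{-2/3}$ and a height $H\propto t^3$ were predicted by Wittmer et al. from a scaling ansatz, which required a postulated step at the brush edge. We show that their equations do not let such a step decay as the ansatz demands, and we restore the missing chain relaxation through strong-stretching theory. For the resulting mean-field equations we prove that a bare surface, or any smooth initial brush, evolves to one and the same self-similar profile. This profile has universal amplitudes, no logarithmic corrections and no step. In a theta solvent we obtain it in closed form, $\phi\propto(1/z-1/H)^{1/2}$, with exact prefactors.

---

Dense layers of end-grafted polymers are used to protect surfaces and to keep colloids dispersed [1]. Finished chains penetrate an existing layer very slowly, so thick brushes are usually grown from initiators on the surface. In this paper we consider such growth when it is limited by the supply of monomers. These diffuse toward a flat wall with diffusivity $D$ and attach irreversibly to chain ends with rate constant $k_0$. We take the growth to be slow, so that the chains stay in equilibrium and the monomer field is quasi-static.

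The problem was posed by Wittmer, Cates, Johner and Turner [2]. They viewed it as diffusion-limited aggregation [3] without branching, and extended the mean-field theory of needle growth [4,5] to flexible chains. A scaling ansatz gave a density $\phi\propto z^{-\epsilon}$ and a height $H\propto t^{1/(1-\epsilon)}$, with $\epsilon\simeq2/3$ in a good solvent, and their simulations supported these exponents. However, the equations for the scaling functions had no acceptable solution, and a discontinuity had to be postulated at the outer edge. Later work has used these predictions [6,7] and has measured chain-length distributions in grown brushes [8]. To our knowledge it has not resolved the difficulty at the edge, or shown that a growing layer approaches any scaling form.

Here we settle both questions within mean-field theory, describing the chains by the strong-stretching theory of polydisperse brushes [9,10]. We prove, with no scaling ansatz, that the layer forgets its initial state and converges to a unique profile. Its density vanishes continuously at the edge: linearly in a good solvent, and as a square root in a theta solvent, where we find the whole profile explicitly.

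We first explain why the earlier equations must be changed. In reduced units Ref. [2] sets $\partial_t\phi=u\rho$ and $\rho=-\partial_z\phi^{1/\epsilon}$, where $u$ and $\rho$ are the densities of free monomers and chain ends. A given value of $\phi$ then travels at speed $u\phi^{1/\epsilon-1}/\epsilon$. This vanishes with $\phi$, so a continuous edge cannot advance. Suppose instead that the layer ends in a step of height $\phi_c$. The step holds $\phi_c^{1/\epsilon}$ ends per unit area, so mass balance gives it the speed $u\phi_c^{1/\epsilon-1}$. The density just behind it obeys

$$\frac{d\phi_c}{dt}=u\rho+u\phi_c^{1/\epsilon-1}\partial_z\phi=(1-\epsilon)\,u\rho\ \ge 0. \tag{1}$$

The step never decays, whereas self-similar growth needs $\phi_c\propto H^{-\epsilon}$. These equations leave each monomer at the height where it reacts, and so omit the current carried by the chains as they relax.

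To include that current we follow the chains themselves. In strong-stretching theory [9] they lie along classical paths in a self-consistent potential $V$, which falls from $1$ at the wall to $0$ at the edge $z=H$. Longer chains end farther out. We label a chain by the value of $V$ at its free end. Let $L(V)$ be its length, $z(V)$ the height of its end and $N(V)$ the fraction of chains ending higher, and put $y=-\partial_Vz$. Where it crosses the level $W>V$, the chain advances by $\Gamma(1-a)(W-V)^a$ per monomer in suitable units, with $a=1/2$ for Gaussian elasticity. Hence

$$L(V)=\frac{1}{\Gamma(1-a)}\int_V^1\frac{y(W)\,dW}{(W-V)^a},\qquad \phi(W)=\frac{1}{\Gamma(1-a)}\int_0^W\frac{dN(V)}{(W-V)^a}. \tag{2}$$

For an equation of state $\phi\propto V^{s-a}$, Abel inversion gives

$$N=V^s,\qquad \phi=\frac{\Gamma(s+1)}{\Gamma(s+1-a)}N^{\epsilon},\qquad z(V)=\int_V^1K(W-V)L(W)\,dW, \tag{3}$$

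where $K(v)=v^{a-1}/\Gamma(a)$ and $\epsilon=1-a/s$. The constitutive relation of Ref. [2] is therefore kept. A good solvent ($V\propto\phi$) has $s=3/2$ and $\epsilon=2/3$. A theta solvent ($V\propto\phi^2$) has $s=1$ and $\epsilon=1/2$. Chains with Flory exponent $\nu$ can be modelled by $a=1-\nu$, $s=2\nu$. We allow any $0<a<1\le s$.

Growth obeys $\partial_tL=k_0u$ and $D\partial_z^2u=k_0\rho u$, with a reflecting wall. We measure heights in units of $D/k_0\sigma$, where $\sigma$ is the initiator density, and use the grafted mass $M=\int L\,dN$ as the time. At constant flux $M\propto t$; any other flux history merely relabels $M$. With $j=\partial_zu$, regarded as a function of $V$,

$$\partial_ML=u,\qquad \partial_Vu=-yj,\qquad \partial_Nj=-u,\qquad j(0)=1,\quad j(1)=0. \tag{4}$$

The initial state $L_0(V)$ may be any non-negative, non-increasing $C^1$ function. This includes the bare surface and all monodisperse brushes.

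Our main result is as follows. *There are constants $h,p>0$ and a continuous non-increasing function $F$ on $[0,1]$, depending only on $a$ and $s$, such that for every initial state*

$$\frac{H}{M^{1/(1-\epsilon)}}\to h\quad(M\to\infty),\qquad zN-F(z/H)\to0\quad(z\to\infty). \tag{5}$$

*The second limit is uniform in $M$, for $z\le H$. Moreover $F(0)=p$, and $F(x)\propto(1-x)^s$ as $x\to1$. For $s=1$,*

$$F(x)=p\,(1-x),\qquad p=(1+a)(2+a),\qquad h=p\,[p\,\Gamma(a)]^{-1/a}. \tag{6}$$

The proof has four parts. We bound the solution, derive its linear response to a change of the data, show that this response is contracting, and pass to the limit.

Let $w=-\partial_VL$, and let $\mu$ be the measure $w\,dV$ plus an atom of weight $L(1)$ at the wall. Let $A(V)=\int_V^1L\,dN$, so that $A(0)=M$, and write $\mathcal D=\partial_V\partial_N$. Then

$$y(V)=\int_{U>V}K(U-V)\,d\mu(U),\quad \mathcal DA=w,\quad \mathcal Dj=yj,\quad \partial_MA=j,\quad \partial_Mw=yj. \tag{7}$$

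We shall compare solutions along two families. The first has initial states $\theta L_0$ with $0\le\theta\le1$. The second starts from a bare surface with the wall moved to $V=\lambda\in[1,2]$, keeping $N=V^s$. The positive constants $c$ and $C$ may change from line to line, but are uniform over both families and all times.

The evolution is well posed. For given $L$, Eq. (4) is the Volterra equation

$$u(V)=u(1)+\int_V^1[z(V)-z(W)]\,u(W)\,dN(W),\qquad \int_0^1u\,dN=1.$$

Its solution is positive, non-increasing and at most $C+z(0)$. The map $L\mapsto u$ is smooth in the $C^1$ norm, because the zero of $j$ cancels the singularity of $y$ at the wall. Gronwall's inequality bounds first $L$ and then $w$ on finite time intervals. Picard iteration thus gives a unique global solution, along which $\mu$ and $y$ increase.

The part of the brush between any level $V\le1/2$ and the wall obeys the same equations on its own, if $A(V)$ is used as the time. Applying Gronwall's inequality to these equations and to their linearization gives the following fact.

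(∗) *While $A(V)$ stays below a fixed bound, $L$ and $w$ are bounded between $V$ and the wall, uniformly in $V\le1/2$. So are their derivatives with respect to the family parameter, taken at fixed $A(V)$.*

For the second family these derivatives are taken after mapping the wall back to $1$ by a smooth change of variable that fixes $[0,1/2]$. This only multiplies the kernel and the weights by bounded factors that are smooth in $\lambda$.

We now show that screening limits the growth at every level. Fix $V_0$ and $N_0=V_0^s$. For $V<V_0$ put $P=\mu((V,V_0])$ and $Q=\int_N^{N_0}P\,dN'$. Then $y\ge K(V_0)P\ge K(V_0)Q/N_0$ and $0\le\partial_MQ\le j$. Therefore

$$\partial_Mw\ge \frac{K(V_0)}{2N_0}\,\partial_M(Q^2).$$

We integrate this in time and use $\partial_N^2Q\ge wV_0/(sN_0)$. The function $R(n)=V_0^aQ(nN_0)$ then satisfies $R''\ge cR^2-C$ on $0<n<1$. For large $C'$, the function $C'[n^{-2}+(1-n)^{-2}]$ satisfies the opposite inequality and diverges at both ends, so it lies above $R$. (This comparison is due to Keller and Osserman [11].) Since $Q(N_0/4)\ge N_0P(N_0/2)/4$, the range $N_0/2<N\le N_0$ has $\mu$-measure at most $CV_0^{-s-a}$. Summing over dyadic ranges,

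$$A(V)\le\int_{U>V}U^s\,d\mu\le CV^{-a},\qquad L\le CV^{-s-a},\qquad z\le CV^{-s}. \tag{8}$$

In particular (∗) applies to the region $V\ge1/2$ at all times.

Next we introduce the local scale $\ell=(1+A)^{-1/a}$. It increases with $V$, decreases with time, and obeys $\ell\ge cV$. Choose $\ell_1$ so small that $\ell>\ell_1$ initially, and that $\ell\le\ell_1$ implies $V\le1/4$, $\ell\le1/4$ and $A\ge1$. We claim that for $V\le1/2$

$$y\le C\ell^{-s-1},\qquad w\le C\ell^{-s-1-a},\qquad\text{and}\quad y\ge c\,\ell^{-s-1}\ \text{ if }\ \ell\le\ell_1. \tag{9}$$

For $\ell>\ell_1$ this follows from (∗), so let $\ell\le\ell_1$. By (8), the range $U>C'\ell$ contributes at most $A/2$ to $A=\int_{U>V}(U^s-V^s)\,d\mu$ when $C'$ is large. The range $V<U\le C'\ell$ then has measure at least $A/[2(C'\ell)^s]$, which gives the lower bound on $y$.

For the upper bounds, $w\le C+yA$ because $y$ increases with time. With $\ell=\ell(V)$ and $V\le W<V+\ell$, Eqs. (7) and (8) give

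$$y(W)\le C\ell^{-s-a}K(V+\ell-W)+\ell^{-a}\int_W^{V+\ell}K(U-W)\,y(U)\,dU.$$

The $i$-fold convolution of $K$ is $v^{ia-1}/\Gamma(ia)$. Iteration therefore yields $y(V)\le C\ell^{-s-1}\sum_{i\ge1}1/\Gamma(ia)$, and the bound on $w$ follows.

We turn to the linear response. Let $\delta$ be the derivative with respect to the family parameter at fixed $V$ and $M$. The derivative at fixed $V$ and fixed $A(V)$ is $\hat f=\delta f-(\delta A/j)\,\partial_Mf$. From (7),

$$\hat w=\delta w-y\,\delta A,\qquad \partial_M\hat w=\hat y\,\partial_MA. \tag{10}$$

To close these equations we need $\hat y$ in terms of $\hat w$. Fix a time and a point $V_b$ with $\ell_b\le\ell_1$, where the subscript $b$ denotes values at $V_b$. On $V>V_b$ put $k(V)=K(V-V_b)$, so that $y_b=\int k\,d\mu$. Define $m$ and $G=k-m$ by the linear boundary-value problem

$$-\mathcal Dm=yG,\qquad m(V_b)=0,\qquad G=0\ \text{at the wall}. \tag{11}$$

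This has a unique solution, since $y\ge0$ and $yk$ is integrable.

Let $\Delta=\delta-\tau\partial_M$, with the constant $\tau$ chosen so that $\beta=\Delta A$ vanishes at $V_b$. Then $\mathcal D\beta=\hat w+y\beta$, and

$$\hat y_b=\int_{V_b}^{1/2}k\,\mathcal D\beta\,dV+\Delta S,\qquad S=\int_{V>1/2}k\,d\mu.$$

Green's identity for $m$ and $\beta$ on $[V_b,1/2]$ turns this into

$$\hat y_b=\int_{V_b}^{1/2}G\,\hat w\,dV+E,\qquad E=\Delta S-\big(m\,\Delta L+\Delta A\,\partial_Nm\big)_{V=1/2}. \tag{12}$$

Green's identity for $m$ and $j$ between $1/2$ and the wall gives $\partial_MS=(mu+j\,\partial_Nm)_{V=1/2}$. Hence $E$ does not depend on $\tau$. We may evaluate it at fixed $A(1/2)$, and (∗) gives $|E|\le C(1+\sup|m|)$.

The central step is to show that the kernel $G$ is contracting:

$$\int|G|\,d\mu\le(1-c)\,y_b. \tag{13}$$

Write $G_-=\max(-G,0)$ and $I=\int\min(m,k)\,d\mu$. Since $|G|=k-\min(m,k)+G_-$, it suffices to prove

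$$\int G_-\,d\mu\le0.94\,I\qquad\text{and}\qquad I\ge c\,y_b. \tag{14}$$

The maximum principle gives $m\ge0$. Also, $k$ is convex and decreasing in $N$. For $0<\eta\le1$, the function $f=m-\eta k$ therefore obeys $-\mathcal Df+yf\ge0$, and it is non-negative at the wall. Thus, *once $m\ge\eta k$ holds at one point, it holds from there to the wall.*

In particular, $G$ is positive up to a first zero $V_0$ and non-positive afterwards. If $V_0$ is the wall, the first inequality in (14) is trivial. Otherwise $m$ is concave in $N$ before $V_0$ and convex after it. It is also decreasing after $V_0$, because there $m\ge k$ with equality at the wall.

We use the variables $v=(V-V_b)/(V_0-V_b)$ and $n=(N-N_b)/(N_0-N_b)$, and normalize $k$ and $m$ so that $k=v^{a-1}$. The inequality to be proved is homogeneous in $\mu$, so we may also normalize $\mu$ to make (11) read

$$-d(m_n)=YG\,dv,\qquad Y(v)=a\int_{U>v}(U-v)^{a-1}d\mu(U),$$

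where $m_n=dm/dn$. Since $n$ is convex in $v$, we have $n\le v$ for $v\le1$, and $dn/dv\ge1$ at $v=1$. The slope $\kappa=-m_n(1)$ then satisfies

$$\int YG_-\,dv\ \le\ \kappa\ \le\ 1-a. \tag{15}$$

To bound $I$ from below, let $\tilde m=\min(m,1)$. On $[0,1]$ this is non-decreasing, because $m$ is concave and $m(1)=1$. Integration by parts gives

$$\int_0^1n\tilde m\,YG\,dv=\kappa+\int_0^1m_n\,(n\tilde m)_n\,dn\ \ge\ \kappa+\tfrac12.$$

Indeed, up to the first point where $m=1$ the last integrand is at least $mm_n$, and over the remaining interval it integrates to zero.

On the other hand $nG\le v^a\le1$, so the left side is at most

$$\int d\mu(U)\ a\int_0^{\min(U,1)}(U-v)^{a-1}\tilde m(v)\,dv.$$

For $U\le1$ the inner expression is at most $U^a\tilde m(U)\le m(U)$. For $U>1$ it is at most $U^a-(U-1)^a\le k(U)$. Hence $\kappa+\frac12\le I$, and with (15),

$$\kappa\le\frac{2(1-a)}{3-2a}\,I. \tag{16}$$

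To bound $G_-$, take $U>1$. For every $v<U$ we have $G_-(v)\ge m(U)-k(v)$. This holds for $v>1$ because $m$ decreases there, and for $v\le1$ because $k(v)\ge1\ge m(U)$. For $U/2<v<U$ we also have $k(v)\le k(U)[1+2(1-a)(1-v/U)]$. Integrating over this half of the range only,

$$a\int_0^U(U-v)^{a-1}G_-(v)\,dv\ \ge\ 2^{-a}\big[m(U)-(1+B)\,k(U)\big]_+,\qquad B=\frac{a(1-a)}{1+a}.$$

We integrate against $\mu$ and use (15), (16) and $2^a\le1+a$. This gives

$$\int G_-\,d\mu\le2^a\kappa+BI\le\left[\frac{2(1-a^2)}{3-2a}+\frac{a(1-a)}{1+a}\right]I.$$

On $0<a<1$ the two fractions have maxima $3-\sqrt5$ and $3-2\sqrt2$, whose sum is below $0.94$. This proves the first inequality in (14).

For the second we return to the original variables, and let $r$ be a small fixed multiple of $\ell_b$. By (9), the interval $(V_b,V_b+2r)$ contributes at most $C\ell_b^{-s-1-a}r^a\le y_b/2$ to $y_b$. The rest contributes at least $y_b/2$, and consequently $y\ge y_b/2$ throughout the interval.

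Either $m\ge k/2$ somewhere in this interval, or $G\ge k/2$ everywhere in it. In the latter case we use the Dirichlet Green function of $-\mathcal D$ on the interval. Between $V_b+r$ and any $V<V_b+r$ it is at least $(N-N_b)/2\ge(V-V_b)^s/2$. So $m\ge c\,y_br^{s+1}k\ge ck$ at $V_b+r$. In both cases $m\ge ck$ beyond $V_b+2r$, which gives $I\ge cy_b$. Equation (13) is proved.

We can now show that perturbations decay. For $V_b\le V\le1/2$ we have $\ell\ge c(V+\ell_b)$. Since $-\mathcal Dm\le yk$, Eq. (9) gives

$$m\le C+\int(N-N_b)\,yk\,dV\le C+C\int_0^{1/2}(V+\ell_b)^{a-2}dV\le C\ell_b^{a-1}.$$

Using $|G|\le k+m$ and $s+a>1$, it follows that

$$|E|+\int_{V_b}^{1/2}|G|\,dV\le C\ell_b^{a-1},\qquad \int_{V_b}^{1/2}|G|\,\ell^{-s-a}dV\le C\ell_b^{-s}. \tag{17}$$

Take $0<\gamma<a$. Let $\Omega$ be the supremum of $|\hat y|/(y\ell^\gamma)$ over all points with $\ell\le\ell_1$ and all times up to a given one; it is finite. We integrate (10) in time at fixed $V$, using (∗) for the stage $\ell>\ell_1$. With $\ell^\gamma\le\ell_b^\gamma(1+\gamma\ell/\ell_b)$ and (9), we obtain

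$$|\hat w|\le C+\Omega\int y\,\ell^\gamma\,dA\le C+\Omega\,\ell_b^\gamma\left(w+C\gamma\,\ell^{-s-a}/\ell_b\right).$$

Inserting this into (12), and using (9), (13) and (17), gives

$$\Omega\le C+(1-c+C\gamma)\,\Omega,$$

with constants independent of $\gamma$. We fix $\gamma$ small. Then $\Omega$ is bounded for all times, and

$$|\hat w|\le C\ell^{\gamma-s-1-a}. \tag{18}$$

To return to fixed $M$, note that (4) and (7) imply $\partial_N(\delta A/j)=-\hat L/j$ and $\partial_V(j\hat L)=-j\hat w$. Here $\delta A(0)=0$, $j$ is decreasing, and $\hat L(1/2)$ is bounded by (∗). Two integrations give, for $V\le1/2$ and large $M$,

$$|\delta A|\le C+\int_0^{1/2}N|\hat w|\,dV\le CM^{1-\gamma/a}, \tag{19}$$

where we used $\ell\ge c(V+M^{-1/a})$. For $V>1/2$, $A$ itself is bounded.

Self-similarity now follows. Put $\xi=VM^{1/a}$ and $\mathcal A_M(\xi)=A/M$, extended by zero beyond the wall. Along the first family, (19) shows that $\mathcal A_M$ differs from its bare-surface value by $O(M^{-\gamma/a})$. The solution of the second family is the dilation $\lambda^{-a}A(V/\lambda,\lambda^aM)$ of the bare-surface solution, and its scaled form is $\mathcal A_{\lambda^aM}$. So (19) also gives $|\mathcal A_{M'}-\mathcal A_M|\le CM^{-\gamma/a}$ for $M\le M'\le2^aM$. Summing a geometric series, we find a limit $\mathcal A$, independent of the initial state, with

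$$\sup_\xi|\mathcal A_M(\xi)-\mathcal A(\xi)|\le CM^{-\gamma/a}. \tag{20}$$

By (9) and (∗), $M^{-(s+1+a)/a}w\le C(1+\xi)^{-s-1-a}$. This rescaled $w$ equals $\mathcal D\mathcal A_M$, so it converges weakly. The functions $M^{-(s+1)/a}y$ and $M^{-s/a}z$ are its convolutions with $K$ and with the integral of $K$, apart from vanishing wall terms. They therefore converge locally uniformly to continuous limits $y_*$ and $z_*$. This proves the first limit in (5), with $h=z_*(0)$.

By (9), $y_*(0)>0$. Because $y$ increases with $M$ at fixed $V$, the product $\xi^{s+1}y_*$ is non-decreasing in $\xi$. It is bounded by (9), and we call its limit $sp$. Then $\xi^sz_*$ rises from $0$ to $p$, and defines $F$ as a function of $x=z_*/h$. Near the edge $h-z_*\simeq y_*(0)\xi$, so $F\propto(1-x)^s$. This proves the second limit in (5) when $\xi$ stays bounded.

It remains to treat the deep interior, $1\ll z\ll H$. The flux obeys $N^2\partial_N^2j=(V^{s+1}y/s)\,j$. It converges to the unique bounded solution $j_*$ of the limiting equation with $j_*(0)=1$. Integrating $\partial_MA=j$ gives

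$$\xi^a\mathcal A(\xi)=\int_0^\xi j_*\,d(\xi'^a). \tag{21}$$

Define $q>1$ by $q(q-1)=p$. Comparison with $N^{1-q}$ gives $j_*\ge c\,\xi^{-s(q-1)}$ for $\xi\ge1$. The left side of (21) is bounded by (8), so $s(q-1)>a$, that is, $q>2-\epsilon$.

Choose $q'$ between $2-\epsilon$ and $q$. By convergence and by monotonicity in $M$, there are $\xi_0$ and $V_1$ such that $V^{s+1}y/s\ge q'(q'-1)$ whenever $\xi\ge\xi_0$ and $V\le V_1$. We compare $j$ with the combination of $N^{1-q'}$ and $N^{q'}$ that has zero slope at $V_1$. Since $j\le1$ and $\partial_Nj\le0$, this gives $j\le2(\xi_0/\xi)^{s(q'-1)}$ in that region.

The time integral of $V^aj$ therefore has a uniformly small tail. Hence $V^aA$ tends to one constant as $V\to0$ and $\xi\to\infty$, in any manner. We repeat the weak-convergence argument with $V$ as the unit and the bound $w\le CV^{-s-1-a}$. It shows that $zN$ also tends to one constant, and taking $V\to0$ first identifies this as $p$. Since $z\to\infty$ forces $V\to0$ by (8), the proof of (5) is complete.

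For $s=1$, uniqueness of the limit determines it explicitly. The equations are then invariant under shifts of $V$. The part of a bare-surface solution beyond any level is thus again a bare-surface solution, with mass $A$ at that level. Applying (20) both to the part and to the whole gives

$$\mathcal A(\xi+\xi')=\mathcal A(\xi)\,\mathcal A\big(\xi'\mathcal A(\xi)^{1/a}\big).$$

The limit is positive by (21), and it is $C^1$ because $\mathcal D\mathcal A$ is bounded. Differentiating at $\xi'=0$ yields $\mathcal A=(1+\xi/\xi_1)^{-a}$ for some $\xi_1>0$. Equations (3) and (21) then give

$$z_*=\frac{\xi_1^a}{\Gamma(a)\,(\xi+\xi_1)},\qquad j_*=(1+\xi/\xi_1)^{-1-a}.$$

The condition $j_*''=y_*j_*$ requires $\xi_1^a/\Gamma(a)=(1+a)(2+a)$, which is (6). In a theta solvent the limiting brush is therefore

$$\phi=\sqrt{\frac{15}{\pi}\left(\frac1z-\frac1H\right)},\qquad u=\frac{2H}{5}\left(\frac zH\right)^{5/2},\qquad H=\frac{4M^2}{15\pi}. \tag{22}$$

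In physical units the end density is $\rho=15D/(4k_0z^2)$ right up to the edge, whatever the initiator density. The edge lies at four times the first moment of $\phi$.

For general $s$, the comparisons above show that $u$ grows with exponent $q$ deep inside the limiting profile. At $s=1$ we find $q=3-\epsilon$, the value quoted in Ref. [2]. Our argument does not fix $q$ to that value when $s>1$.

We now discuss the scope of these results. They do not follow from dimensional analysis and the constitutive relation alone. Suppose the chains were all stretched equally at a given height, as in the Alexander–de Gennes picture [12]. Then $y=N^{1-\epsilon}w$, and (7) integrates to $w=w_0\exp[N^{1-\epsilon}(A-A_0)]$, where $w_0$ and $A_0$ are the initial values. A bound $\phi\le Cz^{-\epsilon}$ would keep $N^{1-\epsilon}A$ bounded, and hence also $w$, $L$ and the mass. With that closure the pure power law cannot persist. It is the nonlocal kernel in (3) that erases the initial state.

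Like Ref. [2], we have assumed quasi-static diffusion and averaged over lateral fluctuations. Our statements are exact for Eqs. (3) and (4), and do not exclude corrections from such fluctuations [5] or from a finite flux. For a good solvent we have proved that $h$, $p$ and $F$ exist and are universal, with $p>(1-\epsilon)(2-\epsilon)$, but we have not evaluated them.

In summary, once chain relaxation is included, a diffusion-fed brush converges to a single self-similar state. In a good solvent at constant flux this establishes $H\propto t^3$ and $\phi\propto z^{-2/3}$, with amplitudes independent of the initial state and a density that falls linearly to zero at the edge. In a theta solvent the state is given by (22), which offers a test for simulations with no adjustable shape parameter. Growth on curved substrates remains open.
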